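\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gcon}{G_{\mathrm{conn}}}
\newcommand{\gcov}{G_{\mathrm{cov}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\gain}{gain}
\newcommand{\prob}{\textnormal{\textsc{PartialConRBDS}}\xspace}

\title{Simpler FPT Approximations for Connected Maximum Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Partial Connected Red-Blue Dominating Set} (\prob), one looks for at most $k$ red vertices that are connected in one graph and dominate at least $t$ blue vertices in a second, bipartite graph. Inamdar, Jana, Kundu, Lokshtanov, Saurabh and Zehavi [ITCS 2026] gave two parameterized approximation schemes for the case where the second graph is $K_{d,d}$-free. One relaxes the coverage to $(1-\eps)t$, and the other relaxes the size to $(1+\eps)k$.

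\smallskip\noindent\textbf{Our proof.}
We derive both schemes from one dynamic program, which merges connected sets along edges and prunes its tables with a bounded search tree. The proof is elementary and uses no external algorithm or lemma.

\smallskip\noindent\textbf{Our algorithms.}
The resulting schemes are deterministic and faster than the original ones. On inputs of size $n$, they run in time $(k/\eps)^{\Oh(kd)}\cdot n^{\Oh(1)}$ and $k^{\Oh(kd)}\cdot n^{\Oh(1/\eps)}$, respectively.
\end{abstract}

\section{Introduction}\label{sec:intro}

FPT approximation is aimed at problems for which neither approximation nor parameterization is enough alone. A central example is \textsc{Max Coverage}, which asks for $k$ sets of a set system with the largest union. Under Gap-ETH, FPT time does not improve the greedy ratio $1-1/e$ on general inputs~\cite{Man20}. Structured inputs behave much better. Parameterized approximation schemes were found by Marx~\cite{Marx} for \textsc{Partial Vertex Cover}, by Badanidiyuru, Kleinberg and Lee~\cite{BKL} for bounded VC-dimension, by Skowron and Faliszewski~\cite{SF} for bounded frequency, and by Jain et al.~\cite{Jain} for $K_{d,d}$-free systems. Jain et al.\ also showed how to reach the full coverage target with $k+1$ sets.

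More recently, Kundu et al.~\cite{KSSU} extended this last result to bounded semi-ladder index, and Kar, Saha and Sahu~\cite{KSS} approximated the number of uncovered elements on the same class. Faster schemes for bounded VC-dimension appear in~\cite{BCM,KSSU}.

\paragraph*{Connectivity Constraints.}
Polynomial-time approximations for coverage by a connected solution were given by Khuller, Purohit and Sarpatwar~\cite{KPS} and by Hochbaum and Rao~\cite{HR}. Inamdar et al.~\cite{source} took up the parameterized question. They proved that on $K_{d,d}$-free systems both the coverage and the size admit approximation schemes, whatever graph defines connectivity. To our knowledge, theirs are the only proofs of these two theorems so far. The purpose of this paper is to give a simpler proof of both.

\subsection{The Model of Connectivity-Constrained Coverage}

We keep the formulation of~\cite{source}.

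\begin{framed}
\noindent\textsc{Partial Connected Red-Blue Dominating Set} (\prob)

\smallskip\noindent\textbf{Input:} A tuple $\cI=(\gcon,\gcov,k,t)$ consisting of a \emph{connectivity graph} $\gcon$ on a set $R$ of red vertices, a bipartite \emph{coverage graph} $\gcov$ between $R$ and a set $B$ of blue vertices, and integers $k,t\ge0$.

\smallskip\noindent\textbf{Question:} Can at least $t$ blue vertices be dominated in $\gcov$ by a set $S\subseteq R$ with $|S|\le k$ and $\gcon[S]$ connected?
\end{framed}

We write $N(\cdot)$ for neighborhoods in $\gcov$, and call a nonempty set $S\subseteq R$ \emph{connected} if $\gcon[S]$ is connected. An \emph{$(\alpha,\beta)$-approximation} must return a connected set $S$ with $|S|\le\alpha k$ and $|N(S)|\ge\beta t$, unless it correctly reports that $\cI$ is a no-instance.

\subsection{Our Algorithmic Results}

The next two statements are Theorems~1 and~2 of~\cite{source} with smaller running times. The first keeps the size bound and approximates the coverage.

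\begin{theorem}\label{thm:epas}
For every $\eps\in(0,1)$, \prob with $K_{d,d}$-free $\gcov$ and arbitrary $\gcon$ has a deterministic $(1,1-\eps)$-approximation running in time $(k/\eps)^{\Oh(kd)}\cdot|\cI|^{\Oh(1)}$.
\end{theorem}

The second keeps the coverage and approximates the size.

\begin{theorem}\label{thm:pas}
For every $\eps\in(0,1)$, \prob with $K_{d,d}$-free $\gcov$ and arbitrary $\gcon$ has a deterministic $(1+\eps,1)$-approximation running in time $k^{\Oh(kd)}\cdot|\cI|^{\Oh(1/\eps)}$.
\end{theorem}

The bounds in~\cite{source} are $2^{\Oh(k^2d/\eps)}\cdot|\cI|^{\Oh(1)}$ and $2^{\Oh(kd(k^2+\log d))}\cdot|\cI|^{\Oh(1/\eps)}$. Ours imply them, since $\log(k/\eps)\le k/\eps$ and $\log k\le k^2$.

\paragraph*{One Guarantee for Both Objectives.}
Let $\OPT$ be the largest value of $|N(S)|$ over connected sets of size at most $k$. We compare the error of a solution $S$ with the most that one further red vertex can add to it,
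\[
\gain(S):=\max_{v\in R}|N(v)\setminus N(S)|.
\]
Both theorems are short consequences of the following one.

\begin{theorem}\label{thm:gain}
Let $\gcov$ be $K_{d,d}$-free and let $\eps\in(0,1)$. In deterministic time $(k/\eps)^{\Oh(kd)}\cdot|\cI|^{\Oh(1)}$ one can find a connected set $S$ with $|S|\le k$ and
\[
|N(S)|+\eps\cdot\gain(S)\ \ge\ \OPT.
\]
\end{theorem}

\subsection{Comparison with Earlier Proofs}

The first scheme of~\cite{source} consists of two algorithms. For small $t$, it uses perfect hash families and an algorithm for directed Steiner out-trees. For large $t$, it builds a conflict graph, separates the solution with lopsided-universal families, sparsifies $\gcov$ to obtain vertex weights, and solves weighted tree isomorphism for all trees on at most $k$ vertices. The second scheme extends both algorithms to instances with terminals and calls them inside a recursion based on a lemma of~\cite{Jain}. We need none of these components. Our proof consists of a double count, a search tree, and an induction on the size of a connected set.

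Several of our ideas come from earlier work. Representative families computed by a search tree are due to Monien~\cite{Monien}, and using such families to prune a dynamic program is standard~\cite{FLPS}. Guessing how the optimum meets a greedy choice underlies~\cite{BKL,BCM}. Branching that records, for each of the $k$ unknown sets, some elements that it must contain is the method of Kundu et al.~\cite{KSSU}, who build on Guillemot~\cite{Gui}. Kar et al.~\cite{KSS} apply that method to the number of uncovered elements, an objective studied in~\cite{SF}, of which our \emph{deficit} is a variant. The papers~\cite{KSSU,KSS} are the closest to ours in technique. The difference is that we branch to prune an arbitrary family of partial solutions, and this is what accommodates connectivity. Finally, Lemma~\ref{lem:heavy} is the K\H{o}v\'ari--S\'os--Tur\'an count~\cite{KST}, also used in~\cite{Jain,source}, and the idea of guessing $\Oh(1/\eps)$ centers and attaching one extra vertex by a short path is taken from~\cite{source}.

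\section{Technical Overview of Our Main Results}\label{sec:overview}

\paragraph*{Overview of the proof of Theorems~\ref{thm:epas} and~\ref{thm:gain}.}
Every connected set can be built from single vertices by merging along edges. This produces too many partial solutions, so we must shrink a family $\cF$ of them. Suppose that a solution has the form $A\cup C$ with $A\in\cF$, where neither $A$ nor $C$ is known. We want to retain a substitute for $A$.

\begin{description}[leftmargin=1.5em]
\item[1. Selecting greedily and branching.] We retain the member $A'$ of $\cF$ that adds the most to the part of $N(C)$ guessed so far. This choice can be poor only if some vertex of the solution dominates a noticeable fraction of the new neighbors of $A'$. In that case we guess more neighbors of that vertex. By the time it has $d$ of them, $K_{d,d}$-freeness leaves so few candidates that we can guess the vertex itself.

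\item[2. Exchanging.] Along a branch of correct guesses we eventually reach a node with no such vertex. There, replacing $A$ by $A'$ wins nearly as many blue vertices as it loses.

\item[3. Merging.] We prune after every round of merges. An optimal solution is built by at most $k-1$ merges, so it undergoes at most $k-1$ exchanges.
\end{description}

\paragraph*{Overview of the proof of Theorem~\ref{thm:pas}.}
By Theorem~\ref{thm:gain}, one extra vertex restores the full coverage. To connect it cheaply, we force a few guessed centers into the solution and delete all red vertices that are far from them.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. The graph $\gcov$ is \emph{$K_{d,d}$-free} if any $d$ blue vertices have fewer than $d$ common neighbors. A $K_{1,1}$-free graph is also $K_{2,2}$-free, so we assume $d\ge2$. We also assume $k\ge2$, $t\ge1$ and $R\ne\emptyset$, as the other instances are solved by inspection. Distances and paths refer to $\gcon$. We use the bounds $(a/b)^b\le\binom ab\le(ea/b)^b$ for integers $1\le b\le a$.

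\section{\texorpdfstring{$(1,1-\eps)$}{(1,1-eps)}-approximation for \texorpdfstring{\prob}{PartialConRBDS}}\label{sec:epas}

This section proves Theorem~\ref{thm:gain} and deduces Theorem~\ref{thm:epas}. Throughout, let
\[
\delta:=\frac{\eps}{2k^3}\qquad\text{and}\qquad L:=\frac{4ek}{\delta}.
\]

\subsection{Step 1: Construction of the Search Tree}

\begin{definition}[heavy vertex]
A red vertex $v$ is \emph{heavy} for a set $P\subseteq B$ if $|N(v)\cap P|\ge\max\{d,\delta|P|\}$.
\end{definition}

\begin{lemma}\label{lem:heavy}
At most $(2e/\delta)^d$ vertices are heavy for any given $P\subseteq B$.
\end{lemma}

\begin{proof}
We may assume $|P|\ge d$. The set $P$ has at most $(e|P|/d)^d$ subsets of size $d$, and each lies in the neighborhood of fewer than $d$ red vertices. The neighborhood of a heavy vertex contains at least $(\delta|P|/d)^d$ of them. So there are at most $d(e/\delta)^d\le(2e/\delta)^d$ heavy vertices.
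\end{proof}

Fix $i\in[k]$ and a nonempty family $\cF$ of subsets of $R$, each of size at most $i$. In the tree below, $Y_j$ stands for the guessed neighbors of the $j$-th vertex of a solution whose first $i$ vertices form a member of $\cF$.

\begin{framed}
\noindent\textbf{Construction of the search tree for $(\cF,i)$}

\smallskip\noindent
Each node carries a tuple $(Y_1,\dots,Y_k)$ of subsets of $B$, all empty at the root. Given its tuple, a node puts $Y:=\bigcup_{j>i}Y_j$, \emph{selects} a set $A'\in\cF$ maximizing $|N(A')\setminus Y|$, and computes
\[
Q:=N(A')\setminus(Y_1\cup\dots\cup Y_k),\qquad s:=\lceil\delta|Q|\rceil.
\]
If $Q=\emptyset$, the node has no children. Otherwise, every $j\in[k]$ with $|Y_j|<d$ contributes the following children, in which only $Y_j$ changes.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $|Y_j|+s<d$: for each $s$-element subset of $Q$, a child that adds this subset to $Y_j$.
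\item If $|Y_j|+s\ge d$: for each vertex $v$ heavy for $Y_j\cup Q$, a child that replaces $Y_j$ by $N(v)$.
\end{enumerate}
\end{framed}

The \emph{pruned family} $\hF\subseteq\cF$ consists of the sets selected at the nodes of this tree. For $\cF=\emptyset$ we put $\hF:=\emptyset$.

\begin{lemma}\label{lem:size}
The search tree has at most $L^{2kd}$ nodes. Hence $|\hF|\le L^{2kd}$, and $\hF$ can be computed in time polynomial in $L^{2kd}$, $|\cF|$ and $|\cI|$.
\end{lemma}

\begin{proof}
Give each node the measure
\[
\mu:=\sum_{j\,:\,|Y_j|<d}(2d-|Y_j|),
\]
a nonnegative integer that equals $2kd$ at the root. For a fixed $j$, rule~(a) creates $\binom{|Q|}{s}\le(e/\delta)^s$ children and lowers $\mu$ by $s\ge1$. Rule~(b) creates at most $(2e/\delta)^d$ children by Lemma~\ref{lem:heavy}. It lowers $\mu$ by $2d-|Y_j|>d$, since a heavy vertex has at least $d$ neighbors. In both cases, $j$ contributes at most $(2e/\delta)^x=(L/2k)^x$ children of measure $\mu-x$, for some integer $x\ge1$.

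We show by induction on $\mu$ that the subtree of a node of measure $\mu$ has at most $L^\mu$ nodes. This is clear for a leaf. For any other node we have $\mu\ge1$, and each $j$ accounts for at most $(L/2k)^xL^{\mu-x}\le L^\mu/(2k)$ descendants. The total is at most $1+L^\mu/2\le L^\mu$.

For the running time, each node needs one scan of $\cF$, at most $k$ scans of $R$, and polynomial time for each of its children.
\end{proof}

\subsection{Step 2: Exchanging a Partial Solution}

We measure the cost of an exchange by the following quantity, which appears only in the analysis.

\begin{definition}[deficit]
Let $M$ be the maximum of $|N(Z)|$ over all $Z\subseteq R$ with $|Z|\le2k$, connected or not. The \emph{deficit} of a set $S\subseteq R$ with $|S|\le k$ is $D(S):=M-|N(S)|\ge0$.
\end{definition}

\begin{observation}\label{obs:deficit}
If $S,X\subseteq R$ have size at most $k$, then $|N(X)\setminus N(S)|\le D(S)\le2k\cdot\gain(S)$.
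\end{observation}

\begin{proof}
The first inequality says that $|N(S\cup X)|\le M$. For the second, take $Z$ attaining $M$. Then $D(S)\le|N(Z)\setminus N(S)|\le|Z|\cdot\gain(S)$.
\end{proof}

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
For every $A\in\cF$ and every $C\subseteq R$ with $|C|\le k-i$, there is a set $A'\in\hF$ with
\[
(1-k\delta)\,D(A'\cup C)\ \le\ D(A\cup C).
\]
\end{lemma}

\begin{proof}
List the neighborhoods of the vertices of $A$ as $N_1,\dots,N_i$ and those of the vertices of $C$ as $N_{i+1},\dots,N_k$, padding both lists with empty sets if needed. Call a node \emph{correct} if, for every $j$, we have $Y_j\subseteq N_j$, with equality whenever $|Y_j|\ge d$. The root is correct and the tree is finite, so some correct node has no correct child. Let $Y$, $A'$, $Q$ and $s$ be those of this node. We claim that
\begin{equation}\label{eq:light}
|Q\cap N_j|\le\delta|Q|\qquad\text{for all }j\in[k].
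\end{equation}
Suppose that this fails for $j$. Then $|Q\cap N_j|\ge s\ge1$, and in particular $N_j=N(v)$ for a red vertex $v$. As $Y_j$ is disjoint from $Q$, we have $Y_j\ne N_j$ and therefore $|Y_j|<d$. If $|Y_j|+s<d$, then rule~(a) gives a correct child by adding $s$ elements of $Q\cap N_j$. Otherwise, $v$ has at least $|Y_j|+s\ge\max\{d,\delta|Y_j\cup Q|\}$ neighbors in $Y_j\cup Q$, and rule~(b) gives a correct child by replacing $Y_j$ with $N_j$. Both cases contradict the choice of the node, which proves~\eqref{eq:light}.

Now pass from $S:=A\cup C$ to $S':=A'\cup C$. The number $\lambda:=|N(S)\setminus N(S')|$ of blue vertices lost satisfies
\[
\lambda\ \le\ |N(A)\setminus(N(A')\cup Y)|\ \le\ |N(A')\setminus(N(A)\cup Y)|\ \le\ |Q|.
\]
The first inequality holds because $Y\subseteq N(C)$. The second is $|N(A)\setminus Y|\le|N(A')\setminus Y|$, which holds by the choice of $A'$, with the common elements removed from both sides. The third holds because $Y_1,\dots,Y_i\subseteq N(A)$.

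On the other hand, $Q\subseteq N(S')$ and $N(S)=N_1\cup\dots\cup N_k$. So by~\eqref{eq:light}, the number of blue vertices won is
\[
|N(S')\setminus N(S)|\ \ge\ (1-k\delta)|Q|\ \ge\ (1-k\delta)\lambda.
\]
Hence $D(S')-D(S)=|N(S)|-|N(S')|\le k\delta\lambda$. Since $\lambda\le D(S')$ by Observation~\ref{obs:deficit}, the lemma follows.
\end{proof}

\subsection{Step 3: Merging Connected Sets}

For each $v\in R$, put $\hF_1(v):=\{\{v\}\}$. Then, for $i=2,\dots,k$ and each $v\in R$, form
\[
\cF_i(v):=\bigl\{A_1\cup A_2\ :\ uv\in E(\gcon),\ 1\le p<i,\ A_1\in\hF_p(v),\ A_2\in\hF_{i-p}(u)\bigr\},
\]
and let $\hF_i(v)$ be the pruned family given by the search tree for $(\cF_i(v),i)$. The sets $A_1$ and $A_2$ may overlap. By induction on $i$, every member of $\cF_i(v)$ is connected, contains $v$, and has size at most $i$.

\begin{lemma}\label{lem:dp}
Let $A$ be a connected set of size $i\le k$, let $v\in A$, and let $C\subseteq R$ with $|C|\le k-i$. Then some $A'\in\hF_i(v)$ satisfies $(1-k\delta)^{i-1}D(A'\cup C)\le D(A\cup C)$.
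\end{lemma}

\begin{proof}
We use induction on $i$. For $i=1$, take $A'=A$. For $i\ge2$, delete an edge $uv$ incident with $v$ from a spanning tree of $\gcon[A]$. This splits $A$ into connected sets $A_1\ni v$ and $A_2\ni u$, say of sizes $p$ and $i-p$.

The induction hypothesis for $A_1$, with $A_2\cup C$ in the role of $C$, gives a set $A_1'\in\hF_p(v)$. The induction hypothesis for $A_2$, with $A_1'\cup C$ in the role of $C$, gives a set $A_2'\in\hF_{i-p}(u)$. Both applications are valid, as $|A_2\cup C|\le k-p$ and $|A_1'\cup C|\le k-(i-p)$. Finally, Lemma~\ref{lem:exchange} for $A_1'\cup A_2'\in\cF_i(v)$ and $C$ gives a set $A'\in\hF_i(v)$. The three guarantees combine to
\begin{align*}
D(A\cup C)&\ge(1-k\delta)^{p-1}\,D(A_1'\cup A_2\cup C)\\
&\ge(1-k\delta)^{i-2}\,D(A_1'\cup A_2'\cup C)\\
&\ge(1-k\delta)^{i-1}\,D(A'\cup C).\qedhere
\end{align*}
\end{proof}

\subsection{Putting the Steps Together}

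\begin{proof}[Proof of Theorem~\ref{thm:gain}]
Compute all the families $\hF_i(v)$, and among their members return a set $S$ with the largest $|N(S)|$. This set is connected and has size at most $k$.

Let $S^\star$ be a connected set of size at most $k$ with $|N(S^\star)|=\OPT$. Lemma~\ref{lem:dp} with $A=S^\star$ and $C=\emptyset$, together with the choice of $S$, gives
\[
D(S^\star)\ \ge\ (1-k\delta)^{k}D(S)\ \ge\ (1-k^2\delta)\,D(S).
\]
By Observation~\ref{obs:deficit},
\[
\OPT-|N(S)|\ =\ D(S)-D(S^\star)\ \le\ k^2\delta\,D(S)\ \le\ 2k^3\delta\cdot\gain(S)\ =\ \eps\cdot\gain(S).
\]

\noindent\textbf{Running time.}
We prune fewer than $k|R|$ families. By Lemma~\ref{lem:size}, each is formed from at most $k|R|L^{4kd}$ unions, and is pruned in time $L^{\Oh(kd)}\cdot|\cI|^{\Oh(1)}$. As $L=8ek^4/\eps$, the total is $(k/\eps)^{\Oh(kd)}\cdot|\cI|^{\Oh(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:epas}]
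Let $S$ be given by Theorem~\ref{thm:gain}. A single red vertex is a connected set, so $\gain(S)\le\OPT$ and hence $|N(S)|\ge(1-\eps)\OPT$. Return $S$ if $|N(S)|\ge(1-\eps)t$. Otherwise $\OPT<t$, and we report a no-instance.
\end{proof}

\section{\texorpdfstring{$(1+\eps,1)$}{(1+eps,1)}-approximation for \texorpdfstring{\prob}{PartialConRBDS}}\label{sec:pas}

We now apply Theorem~\ref{thm:gain} with accuracy $1/2$, once for each guess of the centers. Pendant blue vertices force the centers into the solution.

\begin{proof}[Proof of Theorem~\ref{thm:pas}]
Let $r:=\lfloor\eps k\rfloor$ and $W:=3|B|+1$.

\medskip\noindent\textbf{Algorithm.}
For every nonempty $T\subseteq R$ with $|T|\le\lceil2/\eps\rceil$, do the following.
\begin{enumerate}[itemsep=0pt]
\item Build an instance $\cI_T$ from $\cI$ by deleting all red vertices at distance more than $r$ from $T$, and giving each vertex of $T$ its own $W$ new blue neighbors of degree one. Since $d\ge2$, the coverage graph remains $K_{d,d}$-free.
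\item Run Theorem~\ref{thm:gain} on $\cI_T$ with accuracy $1/2$ to obtain $S$. Let $h$ be a red vertex of $\cI_T$ attaining $\gain(S)$ in that instance.
\item Let $P$ be a shortest path from $T$ to $h$. Return $S\cup V(P)$ if this set is connected, has size at most $(1+\eps)k$, and dominates at least $t$ vertices of $B$.
\end{enumerate}
If nothing is returned, report a no-instance.

\medskip\noindent\textbf{Correctness.}
Every returned set has been checked, so it suffices to show that some $T$ succeeds when $\cI$ has a solution $S^\star$. Walking around a spanning tree of $\gcon[S^\star]$ visits all of $S^\star$ in a sequence of fewer than $2k$ vertices. Let $T$ consist of every $(r+1)$-th vertex of this sequence, starting with the first. Then $|T|\le\lceil2k/(r+1)\rceil\le\lceil2/\eps\rceil$, and every vertex of $S^\star$ is within distance $r$ of $T$. Thus $S^\star$ survives in $\cI_T$ and contains $T$. Taking $N$ and $\gain$ in $\cI_T$, we obtain
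\begin{equation}\label{eq:forced}
|N(S)|+\tfrac12\gain(S)\ \ge\ |N(S^\star)|\ \ge\ |T|W+t.
\end{equation}
If $S$ missed a vertex of $T$, the left side would be at most
\[
(|T|-1)W+|B|+\tfrac12(W+|B|)\ <\ |T|W.
\]
Hence $T\subseteq S$. It follows that $S\cup V(P)$ is connected and has at most $k+r\le(1+\eps)k$ vertices. By~\eqref{eq:forced}, its subset $S\cup\{h\}$ dominates $|N(S)|+\gain(S)\ge|T|W+t$ blue vertices of $\cI_T$. Only $|T|W$ blue vertices are new, so at least $t$ of the dominated vertices lie in $B$.

\medskip\noindent\textbf{Running time.}
There are $|R|^{\Oh(1/\eps)}$ choices of $T$. Each instance $\cI_T$ has size $|\cI|^{\Oh(1)}$ and is processed in time $k^{\Oh(kd)}\cdot|\cI|^{\Oh(1)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both approximation schemes of Inamdar et al.~\cite{source} follow from one exchange lemma and a dynamic program over connected sets. The proof of Theorem~\ref{thm:gain} treats the two input graphs separately: Steps~1 and~2 never look at $\gcon$, and Step~3 uses $\gcov$ only through the pruning.

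\paragraph*{Future directions.}
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item \textbf{Running time.} Can the factor $(k/\eps)^{\Oh(kd)}$ in Theorem~\ref{thm:epas} be reduced to $(2/\eps)^{\Oh(kd)}$?
\item \textbf{Other coverage graphs.} We use $K_{d,d}$-freeness only to bound the size of the search tree. The branching of~\cite{KSSU} suggests that Theorem~\ref{thm:gain} extends to weighted instances of bounded semi-ladder index. We have not pursued this here.
\end{itemize}

\end{document}
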